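# A short proof of the algebraic Whitehead conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konovalov proved that the Goodwillie spectral sequence of the free simplicial restricted Lie algebra on one generator, suitably re-indexed, collapses after its first nonzero differential. His proof computes that differential. We give a proof that computes no differential and uses no Adem relations. Above its bottom row, the first page is filtered by copies of first pages of smaller weight. Induction then reduces the theorem to the fact that the free restricted Lie algebra on one generator of degree zero is abelian.

## 1. Introduction

Let $\mathbf F$ be a field of characteristic $p>0$. Let $L=\bigoplus_{N\ge1}L_N$ be the free restricted Lie algebra functor, applied degreewise to simplicial vector spaces. We call $N$ the *weight*: generators have weight 1, brackets add weights, and the $p$-th power multiplies weight by $p$. The Taylor tower $P_mL$, with layers $D_mL$, gives the *algebraic Goodwillie spectral sequence*
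$$E^1_{t,m}(V)=\pi_tD_mL(V)\ \Longrightarrow\ \pi_tL(V),\qquad d_r\colon E^r_{t,m}\to E^r_{t-1,m+r}.$$
We call $m$ the *row*.

Put $S^l=\Sigma^l\mathbf F$, with fundamental class $\iota_l$. Call $l\ge0$ *good* if $p=2$ or $l$ is even. For $V=S^l$ the only nonzero rows are the rows $p^h$ and, if $l$ is not good, the rows $2p^h$ (Theorem 2 and (3) below). Following Konovalov, give row $p^h$ the new number $2h$ and, for odd $p$, give row $2p^h$ the number $2h+1$. For $p=2$ the odd-numbered rows are zero. Write $(\widetilde E^r_{t,j},\tilde d_r)$ for the re-indexed spectral sequence.

**Theorem 1.** *For every prime $p$ and every $l\ge0$, the spectral sequence of $S^l$ satisfies $\widetilde E^1=\widetilde E^2$ and*
$$\widetilde E^3_{t,j}=0\qquad\text{for all } t \text{ and all } j\ge2.$$
*If $l$ is good, this vanishing holds for all $j\ge1$. In particular, $\widetilde E^3=\widetilde E^\infty$.*

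### Previous work

Theorem 1 is due to Konovalov [Ko, Theorem B and §8.3], who works over $\overline{\mathbf F}_p$. It is the algebraic analogue of the theorem of Behrens [B1] and Kuhn [Ku] on the Goodwillie tower of the circle. See [BM] for a survey.

Konovalov's proof is the only one we know, and he remarks that he has no non-computational proof. He determines $\tilde d_2$ explicitly, using:

- a Snaith splitting, James–Hopf maps and a Tate diagonal for complete restricted Lie algebras;
- a Leibniz rule obtained from Goodwillie towers of $\infty$-categories;
- James periodicity;
- Koszul duality for symmetric sequences.

He then extracts leading terms using the Adem relations for the lambda algebra and for the Dyer–Lashof–Lie operations.

### What is new

The proof below uses none of these tools. It has three steps.

1. Since $L$ is a monad, substituting a class for the generator is a chain map on first pages. So is suspension (§3).
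2. For degree reasons, these maps filter the rows $m>1$ by entire first pages of smaller weight (§4).
3. Induction on weight leaves only row $p$ for $S^0$. That row is disposed of because $L(S^0)$ is abelian (§5).

Besides basic Goodwillie calculus, we quote two earlier results, both of which are also inputs to [Ko]. One is the Hilton–Milnor decomposition. The other is the Arone–Mahowald basis for the homology of free Lie algebras, in the form given by Behrens and Kjaer. Neither concerns the differentials. We assume no result of [Ko] and nothing about the structure of the lambda algebra. We do not recover Konovalov's explicit formulas for $\tilde d_2$ or his Adem relations, which Theorem 1 turns out not to need.

Some ideas are borrowed. Lemma 4 is [Ko, Theorem A], and we reprove it by the same Hilton–Milnor method (compare [AK]). Proposition 6 gives a formal proof of [Ko, Theorem E]. The filtration of §4 is a homological form of the EHP sequence. Its relation to the Goodwillie tower of spheres is developed in [B2] and [Ner], and [NF] constructs EHP sequences for higher Lie algebras. We need no Hopf invariants or EHP fibre sequences.

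## 2. The inputs

### Calculus

Let $\mathcal D$ be the derived $\infty$-category of $\mathbf F$, and let $\mathcal V\subset\mathcal D$ be its connective part, modelled by simplicial vector spaces. We use the following facts from [G] and [Lu, §6.1].

**(C1)** $P_n$ commutes with precomposition by colimit-preserving functors of pointed categories. It commutes with postcomposition by functors preserving finite limits and sequential colimits. On functors with target $\mathcal D$, it preserves colimits.

**(C2)** The diagonal of a multilinear functor of $n$ variables is $n$-homogeneous. For reduced $F\colon\mathcal V\to\mathcal D$ there is an equivalence $D_nF(V)\simeq\partial_nF(V,\dots,V)_{h\Sigma_n}$, natural in $F$. Here $\partial_nF$ is the multilinearized cross-effect
$$\partial_nF(V_1,\dots,V_n)=\operatorname*{colim}_c\ \Sigma^{-nc}\,\mathrm{cr}_nF(\Sigma^cV_1,\dots,\Sigma^cV_n).$$

Free restricted Lie algebras commute with extension of scalars. By (C1), the tower at $S^l$ over $\mathbf F$ is therefore obtained from the tower over $\mathbf F_p$ by tensoring with $\mathbf F$. **From now on $\mathbf F=\mathbf F_p$.**

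We regard $L$ as a functor $\mathcal V\to\mathcal D$. It preserves connectivity, because a $c$-connective object has a model vanishing in simplicial degrees below $c$. In [Ko] the tower is formed in simplicial restricted Lie algebras. By (C1), its underlying tower is the connective cover of ours. Our layers are connective by Lemma 4, so the two towers agree.

The functor $L_N$ is $N$-excisive. Indeed, a strongly cocartesian $(N+1)$-cube has a model which in each simplicial degree is $T\mapsto V\oplus\bigoplus_{i\in T}W_i$. A monomial of weight $N$ omits some $W_i$. So $L_N$ takes this cube to a sum of cubes, each constant in some direction, and the total cofibre vanishes.

Thus the spectral sequence is the direct sum, over the weights $N$, of the spectral sequences of finite towers.

### Hilton–Milnor

Let $\mathcal B$ be a Hall basis of the free Lie ring on $m$ letters. For $w\in\mathcal B$, let $V^w$ be the tensor product with one factor $V_i$ for each occurrence of the $i$-th letter in $w$. Bracketing gives a natural isomorphism of vector spaces
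$$\bigoplus_{w\in\mathcal B}L(V^w)\ \cong\ L(V_1\oplus\dots\oplus V_m).\tag{1}$$
For ordinary Lie algebras this is iterated Lazard elimination; see [Nei, §8.7]. The restricted case follows because the iterated $p$-th powers of a basis of a free Lie algebra form a basis of the free restricted Lie algebra.

### Free homotopy Lie algebras

Let $\mathrm{Lie}$ be the Lie operad, and put
$$\mathcal L_m(V)=(\mathrm{Lie}_m\otimes V^{\otimes m})_{h\Sigma_m},\qquad R_m(V)=\pi_*\mathcal L_m(V).$$
Write $\mathcal L=\bigoplus_{m\ge1}\mathcal L_m$ and $R(V)=\bigoplus_mR_m(V)$.

We model $\mathcal L$ by the monad of the simplicial operad $\mathbf F[E\Sigma_m]\otimes\mathrm{Lie}_m$, where $E\Sigma_*$ is the Barratt–Eccles operad. Its multiplication restricts to maps $\gamma\colon\mathcal L_j\mathcal L_m\to\mathcal L_{jm}$. Every restricted Lie algebra is a Lie algebra, so there is a map of monads $\mathcal L\to L$. It carries $\mathcal L_m$ into $L_m$.

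We use two kinds of maps.

- **Substitution.** A class $x\in R_m(V)$ of degree $q$ is a map $S^q\to\mathcal L_mV$. The composites $\gamma\circ\mathcal L_j(x)$ induce $x_*\colon R_j(S^q)\to R_{jm}(V)$, with $x_*\iota_q=x$.
- **Suspension.** The assembly map $\Sigma\mathcal L_m(V)\to\mathcal L_m(\Sigma V)$ induces $\sigma\colon R_m(V)\to R_m(\Sigma V)$, of degree 1.

The Dyer–Lashof–Lie operations are $\bar Q^i$ for $p=2$, and $\overline{\beta^\epsilon Q^i}$ with $\epsilon\in\{0,1\}$ for odd $p$. To treat all primes together, we index them by one integer $a\ge1$ and define two functions $\delta$ and $\tau$:

| | $a$ | $Q^a$ | degree $\delta(a)$ | threshold $\tau(a)$ |
|---|---|---|---|---|
| $p=2$ | $i$ | $\bar Q^i$ | $i-1$ | $2i$ |
| $p$ odd | $2i-\epsilon$ | $\overline{\beta^\epsilon Q^i}$ | $2i(p-1)-\epsilon-1$ | $2(pi-\epsilon)$ |

Both $\delta$ and $\tau$ are strictly increasing, and $\tau(a)$ is always good.

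The operation $Q^a\colon R_m(V)\to R_{pm}(V)$ is given by $Q^ax=x_*(Q^a\iota_{|x|})$, so it commutes with substitutions. Like the Dyer–Lashof operations from which they are built, the $Q^a$ are additive and commute with suspension up to sign. We normalize them by $Q^a\iota_q=\sigma^qQ^a\iota_0$, so that $\sigma Q^a=Q^a\sigma$. For odd $p$, this convention also specifies the bottom operation on a class of odd degree.

For a sequence $J=(a_1,\dots,a_h)$ with $h\ge0$, write $Q^J=Q^{a_h}\cdots Q^{a_1}$. Call $J$ *$l$-basic* if
$$a_1>l\qquad\text{and}\qquad a_{k+1}>\tau(a_k)\quad(1\le k<h).$$
The empty sequence is $l$-basic. The second condition is the usual "completely unadmissible" one: $i_{k+1}>2i_k$ for $p=2$, and $i_{k+1}>pi_k-\epsilon_k$ for odd $p$.

**Theorem 2** (Arone–Mahowald, Behrens, Kjaer).

1. *If $l$ is good, the classes $Q^J\iota_l$ with $J$ $l$-basic form a basis of $R(S^l)$.*
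2. *If $p$ and $l$ are odd, a basis of $R(S^l)$ consists of the $Q^J\iota_l$ with $J$ $(l-1)$-basic and the $Q^J[\iota_l,\iota_l]$ with $J$ $2l$-basic.*

The groups were computed in [AM]. For the operations and the basis at $p=2$, see [B2, Theorem 1.5.1 and Proposition 2.2.5] and [AC, §5.2]. For odd $p$, see [Kj, §3, Proposition 4.2 and Corollary 4.6].

These sources describe the mod $p$ homology of the free spectral Lie algebra on the $(l+1)$-sphere, which is $R(S^l)$ shifted up by one. The translation holds because the mod $p$ chains of the shifted spectral Lie operad have homology $\mathrm{Lie}$, concentrated in degree zero [Ch, Example 9.50].

## 3. The first page and its chain maps

Call $F\colon\mathcal V\to\mathcal D$ *tame* if it is a direct sum of reduced functors, each of which preserves filtered colimits and is $N$-excisive for some $N$. Thus $L$ is tame.

**Lemma 3.** *If $F$ is tame, so is $F\mathcal L_m$. The map $F\to P_jF$ induces*
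$$P_n(F\mathcal L_m)\simeq(P_jF)\mathcal L_m\qquad\text{for } jm\le n<(j+1)m.$$

*Proof.* By (C1) we may assume that $F$ has a finite tower. The functor $\partial_jF$ is linear and preserves filtered colimits in each variable, so it preserves all colimits in each variable. By (C2), $(D_jF)\mathcal L_m$ is therefore obtained by taking homotopy orbits of the diagonal of a multilinear functor of $jm$ variables. Hence it is $jm$-homogeneous.

It follows that $(P_jF)\mathcal L_m$ is $jm$-excisive. Moreover, the fibre of $F\mathcal L_m\to(P_jF)\mathcal L_m$ is a finite extension of homogeneous functors of degrees at least $(j+1)m$. Both claims follow. ∎

Let $\mu_m$ be the composite $L\mathcal L_m\to LL\to L$. It carries $L_N\mathcal L_m$ into $L_{Nm}$. Since $\mathcal L\to L$ is a map of monads,
$$\mu_m\circ(\mu_j\mathcal L_m)=\mu_{jm}\circ(L\gamma)\colon\ L\mathcal L_j\mathcal L_m\longrightarrow L.\tag{2}$$

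**Lemma 4.** *The map $D_m\mu_m\colon(D_1L)\mathcal L_m\to D_mL$ is an equivalence.*

*Proof.* The source is $D_m(L\mathcal L_m)$ by Lemma 3. By (C2) it suffices to show that $\partial_m\mu_m$ is an equivalence.

Let $\mathcal B_1\subset\mathcal B$ consist of the words containing each letter exactly once. These form a basis of $\mathrm{Lie}_m$. The bracket maps $V^w\to\mathcal L_m(V_1\oplus\dots\oplus V_m)$ give
$$\bigoplus_{w\in\mathcal B_1}L(V^w)\xrightarrow{\ \alpha\ }\mathrm{cr}_m(L\mathcal L_m)\xrightarrow{\ \mu_m\ }\mathrm{cr}_mL.$$

By (1), $\mathrm{cr}_mL$ is the sum of the $L(V^w)$ over the words containing every letter. If $w$ has length $r>m$, then $\Sigma^{-mc}L(\Sigma^{rc}V^w)$ is $(r-m)c$-connective, so this summand multilinearizes to zero. Thus $\mu_m\alpha$ becomes an equivalence after multilinearization.

The same holds for $\alpha$. After multilinearization we may replace $L$ by $D_1L$ in its source, by the formula in (C2), and in its target, by Lemma 3. Then $\alpha$ becomes $D_1L$ applied to the equivalence
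$$\bigoplus_{w\in\mathcal B_1}V^w\cong\mathrm{Lie}_m\otimes V_1\otimes\dots\otimes V_m\simeq\mathrm{cr}_m\mathcal L_m.$$
Hence $\partial_m\mu_m$ is an equivalence. ∎

Put $\Lambda^N=\pi_*D_1L_N(S^0)$ and $\Lambda=\bigoplus_N\Lambda^N$. We use $\Lambda$ only as a graded vector space. The functor $D_1L$ preserves colimits, and every object of $\mathcal V$ is a sum of spheres. So the natural map $\pi_*X\otimes\Lambda\to\pi_*D_1L(X)$ is an isomorphism. Lemma 4 gives
$$E^1_{*,m}(V)=R_m(V)\otimes\Lambda,\tag{3}$$
where $R_m(V)\otimes\Lambda^N$ has weight $mN$.

**Lemma 5.** *$\Lambda^N=0$ unless $N$ is a power of $p$.*

*Proof.* Suppose $N$ is not a power of $p$, and use induction on $N$. The weight $N$ part of $E^1(S^0)$ is $\bigoplus_{m\mid N}R_m(S^0)\otimes\Lambda^{N/m}$. By Theorem 2 only powers $m$ of $p$ contribute, and by induction only $m=1$ does. Thus $\Lambda^N\cong\pi_*L_N(S^0)$. This vanishes, since the free restricted Lie algebra on one generator is spanned by the iterated $p$-th powers of that generator. ∎

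So row $m$ occurs only in the weights $mp^s$. In such a weight there are no layers strictly between $m$ and $pm$. The first possible differential out of row $m$ is therefore induced by
$$D_m\longrightarrow P_m\xleftarrow{\ \simeq\ }P_{pm-1}\longrightarrow\Sigma D_{pm}.\tag{4}$$
Call it $d\colon R_m(V)\otimes\Lambda\to R_{pm}(V)\otimes\Lambda$. In each weight, $d$ is the first differential of the tower with these repeated stages omitted. Hence $d^2=0$, and we obtain a complex
$$C(V)=(R(V)\otimes\Lambda,\ d).$$

For $V=S^l$ and odd $p$, the rows $p^h$ and $2p^{h'}$ lie in different weights. Therefore, at every prime,
$$\tilde d_1=0,\qquad\tilde d_2=d,\qquad\widetilde E^3=H(C(S^l)).\tag{5}$$

Below, a *chain map* may commute with $d$ up to a sign coming from suspension. Such signs affect no kernel or image.

**Proposition 6.** *The maps $\sigma\otimes1\colon C(V)\to C(\Sigma V)$ and $x_*\otimes1\colon C(S^q)\to C(V)$, for $x\in R_m(V)$ of degree $q$, are chain maps.*

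*Proof.* The assembly map $\Sigma F\to F\Sigma$ is natural in $F$. It therefore gives a map of towers $\Sigma P_nL(V)\to P_nL(\Sigma V)$. On the layer $(D_1L)\mathcal L_n$ this is the composite
$$\Sigma D_1L(\mathcal L_nV)\simeq D_1L(\Sigma\mathcal L_nV)\to D_1L(\mathcal L_n\Sigma V),$$
which induces $\sigma\otimes1$.

Next, $\mu_m\colon L\mathcal L_m\to L$ induces a map of Taylor towers. By Lemma 3, the source tower at $V$ is the tower of $L$ at $\mathcal L_mV$, with all row numbers multiplied by $m$. By naturality of (4), the maps
$$D_{jm}\mu_m\colon D_jL(\mathcal L_mV)\to D_{jm}L(V)$$
form a chain map $C(\mathcal L_mV)\to C(V)$. To identify it, apply $D_{jm}$ to (2). By Lemma 3 the result is
$$D_{jm}\mu_m\circ\big((D_j\mu_j)\mathcal L_m\big)\simeq D_{jm}\mu_{jm}\circ(D_1L)\gamma.$$
The maps $D_j\mu_j$ and $D_{jm}\mu_{jm}$ are the identifications used in (3). So our chain map is $\gamma_*\otimes1$. Precomposing with the chain map $C(S^q)\to C(\mathcal L_mV)$ induced by $x$ gives $x_*\otimes1$. ∎

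## 4. The filtration

Write $R=R(S^0)$ and $\iota=\iota_0$. For $0\le a\le\infty$, let $F_a\subset R$ be the span of the basis elements $Q^{a_h}\cdots Q^{a_1}\iota$ with $h\ge1$ and $a_1\le a$. Thus $F_0=0$ and $F_\infty=\bigoplus_{m>1}R_m(S^0)$.

Let $l$ be good. If $a\le l$, then $Q^a\iota_l=0$, because $R_p(S^l)$ has no basis element in that degree. Since $\sigma^lQ^J\iota=Q^J\iota_l$, Theorem 2 shows that $\sigma^l$ induces an isomorphism
$$R/F_l\cong R(S^l).\tag{6}$$

For $a\ge1$, define
$$\rho_a=(Q^a\iota)_*\circ\sigma^{\delta(a)}\colon R\to R.$$
Then $\rho_a(Q^J\iota)=Q^JQ^a\iota$ for every sequence $J$, basic or not.

**Lemma 7.** *For $1\le a<\infty$ we have $F_a=\sum_{b\le a}\operatorname{im}\rho_b$, and $\rho_a$ induces an isomorphism*
$$R/F_{\tau(a)}\cong F_a/F_{a-1}.$$

*Proof.* By induction on $a$, assume $F_{a-1}=\sum_{b<a}\operatorname{im}\rho_b$. For $a=1$ both sides are zero.

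Let $b\le\tau(a)$, and expand $Q^bQ^a\iota$ in the basis elements $Q^{b'}Q^{a'}\iota$ of $R_{p^2}(S^0)$. If $a'\ge a$, then
$$b'>\tau(a')\ge\tau(a)\ge b,$$
so $Q^{b'}Q^{a'}\iota$ has strictly larger degree than $Q^bQ^a\iota$. Hence only terms with $a'<a$ occur. By additivity, every $Q^JQ^bQ^a\iota$ is then a combination of elements $Q^JQ^{b'}Q^{a'}\iota\in\operatorname{im}\rho_{a'}$ with $a'<a$. This proves $\rho_a(F_{\tau(a)})\subset F_{a-1}$.

The basis elements of $R$ outside $F_{\tau(a)}$ are the $Q^J\iota$ with $J$ $\tau(a)$-basic. The map $\rho_a$ sends them bijectively to the basis elements whose innermost index is $a$. Those form a basis of $F_a/F_{a-1}$. Both claims follow. ∎

Put $G_a=F_a\otimes\Lambda$. By Proposition 6, each $\rho_b\otimes1$ is a chain map. By Lemma 7, the $G_a$ are therefore subcomplexes of $C(S^0)$. Proposition 6 also turns (6) and Lemma 7 into isomorphisms of complexes
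$$C(S^0)/G_l\cong C(S^l)\qquad(l\text{ good}),\tag{7}$$
$$C(S^{\tau(a)})\cong G_a/G_{a-1}\qquad(a\ge1).\tag{8}$$
The first preserves rows and weights. The second multiplies both by $p$.

## 5. Proof of Theorem 1

For good $l$, all rows and weights of $C(S^l)$ are powers of $p$. For this complex, or a subquotient of it, let $H^h_n$ denote the cohomology in row $p^h$ and weight $p^n$.

**Proposition 8.** *$H^h_n(C(S^l))=0$ for all good $l$, all $n\ge0$ and all $h\ge1$.*

*Proof.* We use induction on $n$, for all good $l$ at once. In weight 1 only row 1 occurs, which settles $n=0$. Let $n\ge1$.

*Step 1: $l=0$ and $h\ge2$.* By (8) and the induction hypothesis,
$$H^h_n(G_a/G_{a-1})\cong H^{h-1}_{n-1}(C(S^{\tau(a)}))=0\qquad(h\ge2).$$
Long exact sequences and passage to the union give
$$H^h_n(G_a)=0\qquad(h\ge2,\ 0\le a\le\infty).\tag{9}$$
The subcomplex $G_\infty$ consists of all rows $p^h$ with $h\ge1$. Hence $H^h_n(C(S^0))=0$ for $h\ge2$.

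*Step 2: $l=0$ and $h=1$.* Consider the finite tower of $L_{p^n}$ at $S^0$. The only differential entering row $p$ is $d$. By Step 1, all later differentials leaving row $p$ have zero target. So $H^1_n(C(S^0))$ is row $p$ of the $E^\infty$-page. It is therefore a subquotient of
$$\ker\big(\pi_*L_{p^n}(S^0)\to\pi_*P_1L_{p^n}(S^0)\big).$$

We show that this kernel is zero. The free abelian restricted Lie algebra on $V$ is $\mathbf F_p[\xi]\otimes V$, where $\xi$ is the $p$-th power. So abelianization gives a natural map
$$L_{p^n}(V)\to\xi^n\otimes V\cong V.$$
Its target is a linear functor, so it factors through $P_1L_{p^n}$. At $V=S^0$ it is an isomorphism, because $L(S^0)$ is already abelian. Hence the kernel vanishes.

*Step 3: any good $l$.* By (7) there is an exact sequence
$$H^h_n(C(S^0))\to H^h_n(C(S^l))\to H^{h+1}_n(G_l).$$
For $h\ge1$, the left group vanishes by Steps 1 and 2, and the right group vanishes by (9). ∎

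For good $l$, Theorem 1 follows from (5) and Proposition 8.

Now let $p$ and $l$ be odd. By Theorem 2 and Proposition 6, the maps $\sigma$ and $[\iota_l,\iota_l]_*$ give an isomorphism of complexes
$$C(S^{l-1})\oplus C(S^{2l})\cong C(S^l).$$
It sends row $p^h$ of the first summand to row $p^h$, and row $p^h$ of the second to row $2p^h$. Both $l-1$ and $2l$ are good. So (5) and Proposition 8 give
$$\widetilde E^3_{*,2h}=\widetilde E^3_{*,2h+1}=0\qquad(h\ge1).$$

In all cases $\widetilde E^3$ is concentrated in $j\le1$, so no further differential is possible. This proves Theorem 1. ∎

### A by-product

The proof also determines the size of the abutment. For good $l$, put
$$f_{n,l}(z)=\sum_s\dim\pi_{l+s}L_{p^n}(S^l)\,z^s.$$
Theorem 1 identifies $\pi_*L_{p^n}(S^l)$ with $H^0_n(C(S^l))$. By (7) and Proposition 8 there is an exact sequence
$$0\to H^0_n(C(S^0))\to H^0_n(C(S^l))\to H^1_n(G_l)\to0.$$
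The successive quotients (8) of $G_l$ have cohomology only for $h=1$. Therefore
$$f_{0,l}=1,\qquad f_{n,l}=1+\sum_{a=1}^{l}z^{\delta(a)+1}f_{n-1,\tau(a)}.$$
This is the recursion that counts admissible monomials of length $n$ in the unstable lambda algebra. So the additive computation of [6A] comes out of the argument as a consequence.
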